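\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box $\medskip}

\begin{document}

\title{Affine shapes and critical values of central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the central configurations of $n$ bodies which span an affine space of dimension $n-2$, for arbitrary $n$. We solve the inverse problem for their affine shapes: a configuration with affine dependency $y$ has an affine image which is central for some positive masses if and only if $2y_i(y_i-y_j)<|y|^2$ whenever $y_iy_j\geq 0$. We then prove that, for generic masses, two such central configurations which are not similar have different critical values. It follows that the minimal configuration of $D+2$ bodies in $\mathbb{R}^D$ is generically unique. This extends to every dimension $D$, for this number of bodies, a theorem of Iturriaga and Maderna on the line.
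\end{abstract}

\section{Introduction}

Let $m_1,\dots,m_n$ be positive masses at distinct points $q_1,\dots,q_n$ of a Euclidean space, with total mass $M$ and center of mass $c$. The configuration $q$ is \emph{central} if there is $\lambda>0$ such that
\begin{equation*}
\sum_{j\neq i}m_j\frac{q_i-q_j}{|q_i-q_j|^3}=\lambda(q_i-c),\qquad 1\leq i\leq n.
\end{equation*}
Equivalently, $q$ is a critical point of the similarity invariant function
\begin{equation*}
V=U\sqrt{I},\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad I=\sum_i m_i|q_i-c|^2 .
\end{equation*}
We call $V(q)$ the \emph{value} of $q$. A configuration in $\mathbb{R}^D$ is \emph{minimal} if it minimizes $V$ among the configurations in $\mathbb{R}^D$. The \emph{dimension} of a configuration is that of its affine span. Bodies are labelled, and similarities include reflections. We are concerned with two questions.

\begin{problem}\label{p1}
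Which configurations can be made central by an invertible affine map and a choice of positive masses?
\end{problem}

\begin{problem}\label{p2}
For generic masses, do non-similar central configurations have different values? In particular, is the minimal configuration unique?
\end{problem}

On the line, affine maps are similarities, and Problem \ref{p1} is the inverse problem of Moulton \cite{Mou}, studied by Albouy and Moeckel \cite{AM}. The values in Problem \ref{p2} govern the bifurcations of the integral manifolds of the planar $n$-body problem \cite{Sm}, and minimal configurations are limit shapes of globally minimizing parabolic motions \cite{MV}. Iturriaga and Maderna \cite{IM} solved Problem \ref{p2} on the line: for an open and dense set of masses, the $n!/2$ collinear central configurations have different values.

Here we treat the configurations of dimension $n-2$, such as four bodies in the plane or five in space. Their equations go back to Dziobek \cite{Dz}. For generic masses they are finite in number by a theorem of Moeckel \cite{Mo01}, and finiteness is known for all masses when $n=4$ \cite{HM} or $n=5$ \cite{LL}. For four bodies, MacMillan and Bartky \cite{MB} characterized the central configurations by an equation and inequalities in the mutual distances. Pi\~na and Lonngi \cite{PL} computed them from their weighted areas, and Corbera, Cors and Roberts \cite{CCR} described the convex ones as a graph over a three-dimensional domain. Tomar \cite{To} recently proved that there is only one convex central configuration for each cyclic order of four given masses. As far as we know, neither problem has been solved in dimension $n-2$ for general $n$.

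A configuration of dimension $n-2$ has an \emph{affine dependency}: a vector $y\neq 0$ in $\mathbb{R}^n$, unique up to a factor, such that $\sum y_i=0$ and $\sum y_iq_i=0$. It determines the configuration up to an invertible affine map. We write $|y|^2=\sum y_i^2$.

\begin{theorem}\label{t1}
Let $n\geq 3$. A configuration of dimension $n-2$ with affine dependency $y$ is affinely equivalent to a central configuration of positive masses if and only if
\begin{equation}\label{crit}
2y_i(y_i-y_j)<|y|^2\qquad\text{whenever } y_iy_j\geq 0 .
\end{equation}
It is enough to test (\ref{crit}) for one index $i$ with $|y_i|$ maximal. If (\ref{crit}) holds and no $y_i$ vanishes, the solutions (masses up to a factor, configuration up to similarity) are parametrized bijectively by an open interval.
\end{theorem}

The interval is given explicitly in Proposition \ref{masses}. For four bodies the criterion reads as follows.

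\begin{corollary}\label{c1}
A triangle with an interior point always has a central affine image. A strictly convex quadrilateral whose diagonals cut each other in the ratios $p:1-p$ and $p':1-p'$, with $p\geq p'\geq 1/2$, has one if and only if $p^2+p'(1-p')<1$.
\end{corollary}

For Problem \ref{p2} we obtain

\begin{theorem}\label{t2}
Let $n\geq 4$. For positive masses outside a proper algebraic subset of $\mathbb{R}^n$, two central configurations with dimensions in $\{1,n-2,n-1\}$ and with the same value are similar.
\end{theorem}

\begin{corollary}\label{c2}
Let $D\geq 2$. For positive masses outside a proper algebraic subset, the minimal configuration of $D+2$ bodies in $\mathbb{R}^D$ is unique up to similarity.
\end{corollary}

For $n=4$, Theorem \ref{t2} covers all central configurations. For $n\geq 5$ we do not treat the dimensions $2,\dots,n-3$, where both problems remain open.

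The proofs have two ingredients. The first is that, once the affine shape and one more number are fixed, the equations for the masses ask for a weighted graph with prescribed degrees. They can then be solved by convex minimization, as in matrix scaling \cite{Si} and in the $\beta$-model of random graphs \cite{CDS}.

The second is differentiation with respect to the masses, a standard device in genericity arguments. An equality of values which holds on an open set of masses gives $n$ further equalities, one for each body. On the line, where each central configuration is an analytic function of the masses, an identity can be continued to extreme masses and tested there; compare \cite{IM}. In our case the configurations bifurcate. We show that the masses and the $n$ derivatives together embed the solutions as closed connected analytic manifolds, and we continue the identity along these.

\section{Dziobek's equations}

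This section replaces the configuration by $n+1$ real numbers. Put $s_{ij}=|q_i-q_j|^2$ and
\begin{equation*}
f(s)=s^{-1/2}+\frac{s}{2}-\frac{3}{2},\qquad F(m,q)=\sum_{i<j}m_im_jf(s_{ij}).
\end{equation*}
The function $f$ is strictly convex and nonnegative on $(0,\infty)$. It vanishes only at $1$ and tends to infinity at both ends. The critical points of $F(m,\cdot)$ are the central configurations with $\lambda=M$, which we call \emph{normalized}. Each central configuration is similar to a normalized one, unique up to isometry, and this one does not change when the masses are multiplied by a common factor.

Since $F=U+\frac12MI-\frac32\sum_{i<j}m_im_j$, the minimum of $F$ over the dilations of a configuration is
\begin{equation*}
\tfrac32(MV^2)^{1/3}-\tfrac32\sum_{i<j}m_im_j ,
\end{equation*}
and a normalized central configuration attains it. So we may compare values, and look for minimal configurations, with $F$ in place of $V$.

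Let $P(t)=(1-t)^{-2/3}$ for $t<1$. It is the inverse function of $2f'$. Consider the following system, in which $m\in\mathbb{R}_{>0}^n$, $x\in\mathbb{R}^n\setminus\{0\}$, $\kappa\in\mathbb{R}$, $y_i=m_ix_i$, and $x_ix_j<1$ for $i\neq j$:
\begin{equation}\label{dz}
\sum_j y_j=0,\qquad \sum_{j\neq i}y_jP(x_ix_j)=\kappa\quad(1\leq i\leq n).
\end{equation}
Given the first equation, the others can also be written
\begin{equation}\label{dz2}
\sum_{j\neq i}y_j\left(P(x_ix_j)-1\right)=y_i+\kappa .
\end{equation}
The next lemma is classical (see \cite{Dz}, \cite{Mo01}, \cite{Al}).

\begin{lemma}\label{ldz}
A normalized central configuration of dimension $n-2$ gives a solution of (\ref{dz}), unique up to the sign of $(x,\kappa)$, such that $y$ is an affine dependency and $s_{ij}=P(x_ix_j)$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $T$ be the symmetric matrix with zero row sums and with $T_{ij}=2m_im_jf'(s_{ij})$ for $i\neq j$. The configuration is critical for $F$ if and only if $\sum_jT_{ij}q_j=0$ for all $i$. Hence each row of $T$ is a multiple of a given affine dependency $y$, and $T_{ij}=\rho\, y_iy_j$ for some real $\rho$. The number $\kappa=\sum_jy_js_{ij}=\sum_jy_j|q_j|^2$ does not depend on $i$. Therefore
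\begin{equation*}
\rho\,|y|^2=\sum_{i\neq j}T_{ij}(s_{ij}-1).
\end{equation*}
The right side is positive, because $f'(s)(s-1)>0$ for $s\neq 1$ and the regular simplex has dimension $n-1$. We rescale $y$ so that $\rho=1$ and put $x_i=y_i/m_i$.
\end{proof}

We need the converse, and the point is to show that the numbers $P(x_ix_j)$ are squared Euclidean distances. By Schoenberg's theorem \cite{Sc}, a symmetric matrix $s$ with zero diagonal is the matrix of squared distances of a configuration of dimension $D$ if and only if the form $\sum s_{ij}w_iw_j$ is negative semidefinite of rank $D$ on the hyperplane $\sum w_i=0$. On this hyperplane the form is then $-2|\sum w_iq_i|^2$.

\begin{lemma}\label{pf}
Let $z,v\in\mathbb{R}^N\setminus\{0\}$ satisfy $\operatorname{sgn}z_i=\operatorname{sgn}v_i$ for all $i$, and $z_iz_j<1$ for $i\neq j$. Let $H$ have zero diagonal and entries $H_{ij}=P(z_iz_j)$ for $i\neq j$. Suppose that $\sum v_i=0$ and $Hv=0$. Then $H$ is negative semidefinite of rank $N-2$ on the hyperplane $\sum w_i=0$. On $\mathbb{R}^N$ it has one positive, one zero and $N-2$ negative eigenvalues.
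\end{lemma}

\begin{proof}
For $i\neq j$ the number $a_{ij}=H_{ij}-1$ has the sign of $v_iv_j$. The hypotheses give $v_i=\sum_{j\neq i}a_{ij}v_j$. Hence, if $\sum w_i=0$,
\begin{eqnarray*}
-\sum_{i,j}H_{ij}w_iw_j&=&\sum_iw_i^2-2\sum_{i<j}a_{ij}w_iw_j\\
&=&\sum_{i<j,\ v_iv_j\neq 0}a_{ij}v_iv_j\left(\frac{w_i}{v_i}-\frac{w_j}{v_j}\right)^2+\sum_{v_i=0}w_i^2 .
\end{eqnarray*}
This is nonnegative and vanishes only on the multiples of $v$. So $H$ has at least $N-2$ negative eigenvalues. It has a zero eigenvalue since $Hv=0$, and a positive one since it is nonzero with zero trace.
\end{proof}

\begin{proposition}\label{real}
Every solution of (\ref{dz}) comes from a normalized central configuration of dimension exactly $n-2$, unique up to isometry.
\end{proposition}

\begin{proof}
Put $s_{ij}=P(x_ix_j)$ for $i\neq j$ and $s_{ii}=0$. We claim that $s$ is negative semidefinite of rank $n-2$ on the hyperplane $\sum w_i=0$. If $\kappa=0$, this is Lemma \ref{pf} with $z=x$ and $v=y$.

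Otherwise we may assume that $\kappa>0$. By the $i$-th equation, $x_i$ cannot vanish, and it cannot be the only positive coordinate of $x$. Let $x_k$ be the smallest positive coordinate. Then $x_k<1$, so the function
\begin{equation*}
h(\xi)=\sum_{j=1}^ny_jP(\xi x_j)-\kappa
\end{equation*}
is continuous on $[0,x_k]$. We have $h(0)=-\kappa<0$ and $h(x_k)=y_kP(x_k^2)>0$. Fix a zero $\xi\in(0,x_k)$ of $h$.

Add an index $0$, with $x_0=0$ and $y_0=-\kappa$. Let $C$ be the matrix of size $n+1$ with zero diagonal and entries $P(x_ix_j)$ off the diagonal. It is the matrix $s$ bordered by ones, and (\ref{dz}) says that it annihilates $(y_0,\dots,y_n)$. For $0\leq i\leq n$ put
\begin{equation*}
z_i=\frac{x_i-\xi}{1-\xi x_i},\qquad v_i=y_iP(\xi x_i).
\end{equation*}
Then $z_i$ and $v_i$ have the same sign, and $\sum v_i=h(\xi)=0$. The identity
\begin{equation*}
1-z_iz_j=\frac{(1-\xi^2)(1-x_ix_j)}{(1-\xi x_i)(1-\xi x_j)}
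\end{equation*}
shows, for $i\neq j$, that $z_iz_j<1$ and
\begin{equation*}
P(\xi^2)\,C_{ij}=P(\xi x_i)\,P(z_iz_j)\,P(\xi x_j).
\end{equation*}
So Lemma \ref{pf} applies to $(z,v)$, and $C$ is congruent to the matrix $H$ of that lemma. Thus $C$ has one positive, one zero and $n-1$ negative eigenvalues. The form of $C$ is $2w_0\sum_{i\geq 1}w_i+\sum s_{ij}w_iw_j$. It has signature $(1,1)$ on the plane of the coordinates $w_0,w_1$. Forgetting $w_0$ identifies the orthogonal complement of this plane with the hyperplane $\sum w_i=0$, endowed with the form $s$. The claim follows.

By Schoenberg's theorem, $s$ comes from a configuration $q$ of dimension $n-2$. Since $\sum s_{ij}y_iy_j=0$, the vector $y$ is an affine dependency of $q$. Finally
\begin{equation*}
\sum_{j\neq i}2m_jf'(s_{ij})(q_i-q_j)=x_i\sum_jy_j(q_i-q_j)=0 ,
\end{equation*}
so $q$ is a critical point of $F(m,\cdot)$.
\end{proof}

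\section{Prescribing the affine shape}

In this section $n\geq 3$, and $y\in\mathbb{R}^n$ has sum zero and no zero coordinate. The signs of $y$ divide the bodies into two \emph{sides}. We write $j\sim i$ if $j\neq i$ is on the side of $i$, and $j\not\sim i$ if $j$ is on the other side. For $\kappa\in\mathbb{R}$ we put
\begin{equation*}
b_i=y_i(y_i+\kappa),\qquad\text{so that}\qquad\sum_ib_i=|y|^2 .
\end{equation*}

\subsection{The masses}

\begin{proposition}\label{masses}
For given $(y,\kappa)$ there is at most one $m\in\mathbb{R}^n_{>0}$ for which $x_i=y_i/m_i$ solves (\ref{dz}). It exists if and only if
\begin{enumerate}
\item[(i)] $b_i>0$ for all $i$,
\item[(ii)] $b_i<\sum_{l\sim i}b_l+\sum_{j\not\sim i}\min(b_j,|y_iy_j|)$ for all $i$,
\item[(iii)] $b_i+b_j<\sum_{l\neq i,j}b_l+2|y_iy_j|$ for all $i,j$ with $j\not\sim i$.
\end{enumerate}
It depends analytically on $(y,\kappa)$.
\end{proposition}

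\begin{proof}
Put $c_{ij}=\infty$ if $j\sim i$, and $c_{ij}=|y_iy_j|$ if $j\not\sim i$. The function
\begin{equation*}
g_{ij}(\tau)=y_iy_j\left(P(y_iy_je^{\tau})-1\right)
\end{equation*}
is defined on the interval where $y_iy_je^\tau<1$. It has positive derivative and image $(0,c_{ij})$. We multiply (\ref{dz2}) by $y_i$ and put $t_i=-\log m_i$. The system becomes
\begin{equation}\label{deg}
\sum_{j\neq i}g_{ij}(t_i+t_j)=b_i\qquad(1\leq i\leq n).
\end{equation}
If $t$ and $t'$ are two solutions, then
\begin{equation*}
\sum_{i<j}\left(g_{ij}(t_i+t_j)-g_{ij}(t'_i+t'_j)\right)(t_i+t_j-t_i'-t_j')=0 .
\end{equation*}
Hence $t_i+t_j=t_i'+t_j'$ for all $i\neq j$, and $t=t'$ because $n\geq 3$. The Jacobian matrix of (\ref{deg}) is that of the positive definite form $\sum_{i<j}g'_{ij}\,(w_i+w_j)^2$, which gives the analytic dependence.

Let $\Delta$ be the set of symmetric arrays $(d_{ij})_{i\neq j}$ such that
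\begin{equation*}
0<d_{ij}<c_{ij},\qquad\sum_{j\neq i}d_{ij}=b_i .
\end{equation*}
A solution of (\ref{deg}) gives a point of $\Delta$. Conversely, suppose that $\Delta$ is not empty. The inverse function
\begin{equation*}
g_{ij}^{-1}(d)=\log\left|1-\left(1+\frac{d}{y_iy_j}\right)^{-3/2}\right|-\log|y_iy_j|
\end{equation*}
tends to $-\infty$ at $0$, and to $+\infty$ at $c_{ij}$ if $c_{ij}$ is finite. These singularities are logarithmic, so a primitive $G_{ij}$ extends continuously to the finite endpoints. The function $\sum_{i<j}G_{ij}(d_{ij})$ attains its minimum on the compact set $\overline{\Delta}$. Along a segment from a point of $\overline{\Delta}\setminus\Delta$ to a point of $\Delta$, its initial slope is $-\infty$. So the minimum is attained in $\Delta$. There the Lagrange multiplier rule gives $g_{ij}^{-1}(d_{ij})=t_i+t_j$ for some $t$, and this $t$ solves (\ref{deg}).

It remains to decide when $\Delta$ is nonempty. We argue as for the polytope of degree sequences of graphs (compare \cite{Ko}). The linear map $d\mapsto(\sum_jd_{ij})_i$ is onto $\mathbb{R}^n$, since $n\geq 3$. It sends the box $\prod(0,c_{ij})$ to an open convex set. By separation, $b$ belongs to this set if and only if
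\begin{equation}\label{supp}
\sum_ie_ib_i<\sum_{i<j}c_{ij}\max(e_i+e_j,0)
\end{equation}
for all $e\neq 0$ in $\mathbb{R}^n$, with the convention $\infty\cdot 0=0$. For $u>0$, let $e_i^u$ be $\operatorname{sgn}e_i$ if $|e_i|>u$, and $0$ otherwise. Then $e=\int_0^\infty e^u\,du$, and $e_i^u+e_j^u$ is zero or has the sign of $e_i+e_j$. So both sides of (\ref{supp}) are the integrals of their values at $e^u$, and it is enough to test $e\in\{0,\pm1\}^n$.

If $e_i=1$, the right side is infinite unless $e_l=-1$ for all $l\sim i$. So at most one coordinate on each side can be equal to $1$. The vectors $e$ with no such coordinate give (i), those with one give (ii), and those with two give (iii).
\end{proof}

\subsection{The admissible interval}

For fixed $y$, conditions (i), (ii), (iii) are finitely many strict linear inequalities in $\kappa$. They define an open interval $K(y)$, which may be empty. For example, $y=(\frac13,\frac13,\frac13,-1)$ gives $K(y)=(\frac13,1)$. The solutions are then the centered equilateral triangles, and $\kappa$ is the squared radius.

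\begin{lemma}\label{interval}
Suppose that $y_1=\max_i|y_i|$.

(a) If $2y_1^2<|y|^2$, then $0\in K(y)$.

(b) If $2y_1(y_1-y_j)<|y|^2$ for all $j\sim 1$, then $K(y)$ is not empty.
\end{lemma}

\begin{proof}
(a) For $\kappa=0$ we have $b_i=y_i^2$, and (i) holds. If some $j\not\sim i$ has $|y_j|\geq|y_i|$, then the corresponding term of (ii) is at least $b_i$, and there is another positive term. Otherwise (ii) reads $2y_i^2<|y|^2$. For (iii) we may assume that $|y_i|\geq|y_j|$, and then
\begin{equation*}
(|y_i|-|y_j|)^2\leq y_i^2-y_j^2<|y|^2-y_i^2-y_j^2 .
\end{equation*}

(b) Put $\kappa_1=|y|^2/(2y_1)-y_1$. By (a) we may assume that $\kappa_1\leq 0$. We first examine the conditions at $\kappa=\kappa_1$. Condition (i) is clear on the negative side, and it follows from the hypothesis on the positive side. We have $2b_1=|y|^2$, that is, $b_1=\sum_{j>1}b_j$. In particular $b_j<b_1$ for $j>1$. For $j\not\sim 1$, the inequality $2y_1|y_j|<|y|^2$ gives
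\begin{equation}\label{cap}
b_j=|y_j|(|y_j|-\kappa_1)<y_1|y_j| .
\end{equation}
Hence (ii) holds for $i>1$, since the term coming from body $1$ already exceeds $b_i$. Condition (iii) for a pair $(1,j)$ is (\ref{cap}), and for the other pairs it follows from $b_i+b_j\leq b_1$.

All these strict inequalities persist for $\kappa$ near $\kappa_1$. By (\ref{cap}), the remaining condition, which is (ii) for $i=1$, then reads $2b_1<|y|^2$. It holds for $\kappa<\kappa_1$.
\end{proof}

A \emph{type} is a partition $\sigma=\{A,B\}$ of the bodies into two nonempty sets. We fix an order of the two parts. Let $\Omega_\sigma$ be the set of pairs $(y,\kappa)$ such that $\sum y_i=0$, $y$ is positive on $A$ and negative on $B$, and $\kappa\in K(y)$. It is an open cone in a vector space of dimension $n$.

\begin{lemma}\label{conn}
$\Omega_\sigma$ is nonempty and connected.
\end{lemma}

\begin{proof}
Suppose first that one side consists of a single body. This body has the largest $|y_i|$. Since $K(-y)=-K(y)$, Lemma \ref{interval}(b) shows that $K(y)$ is nonempty for every $y$ with the prescribed signs. So the open set $\Omega_\sigma$ projects onto a convex set with connected fibers.

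Suppose now that $|A|\geq 2$ and $|B|\geq 2$. Let $y^*$ be equal to $1/|A|$ on $A$ and to $-1/|B|$ on $B$. By Lemma \ref{interval}(a), $(y^*,0)\in\Omega_\sigma$. Take any $(y,\kappa)\in\Omega_\sigma$ and a point $d$ of the corresponding set $\Delta$. Add $u\geq 0$ to the $d_{ij}$ inside $A$, and $u'\geq 0$ to those inside $B$. Keep $\kappa$ and the other $d_{ij}$ fixed, and let $y_i$ be the root of
\begin{equation*}
y_i(y_i+\kappa)=\sum_{j\neq i}d_{ij}
\end{equation*}
which has the prescribed sign. Each $|y_i|$ is a continuous, strictly increasing and unbounded function of $u$ or of $u'$. So $\sum y_i=0$ defines $u'$ as a continuous function of $u$, which increases from $0$ to infinity. The inequalities $d_{ij}<|y_iy_j|$ between the two sides persist, and we obtain a path in $\Omega_\sigma$. After division by $\sum_{i\in A}y_i$, it converges to $(y^*,0)$ as $u\to\infty$.
\end{proof}

\section{Derivatives with respect to the masses}

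We now attach to masses $m$ and a configuration $q$ the numbers
\begin{equation*}
\varphi_i=\frac{\partial F}{\partial m_i}=\sum_{j\neq i}m_jf(s_{ij})\geq 0 .
\end{equation*}
If $q(m)$ is a differentiable family of normalized central configurations, then $\varphi$ is the gradient of $m\mapsto F(m,q(m))$. By Propositions \ref{real} and \ref{masses}, each point of $\Omega_\sigma$ determines masses and a normalized central configuration, in which no $s_{ij}$ is equal to $1$. This gives an analytic map
\begin{equation*}
\Lambda:\Omega_\sigma\rightarrow\mathbb{R}^{2n}_{>0},\qquad(y,\kappa)\mapsto(m,\varphi).
\end{equation*}

\begin{proposition}\label{embed}
$\Lambda$ is a proper injective immersion. Its image $L_\sigma$ is therefore a closed connected analytic submanifold of dimension $n$ of $\mathbb{R}^{2n}_{>0}$.
\end{proposition}

\begin{proof}
Suppose that $(y,\kappa)$ and $(y',\kappa')$ have the same image. By convexity,
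\begin{equation*}
f(s'_{ij})-f(s_{ij})\geq\tfrac12x_ix_j(s'_{ij}-s_{ij}),
\end{equation*}
with equality only if $s'_{ij}=s_{ij}$. Multiplying by $m_j$ and summing over $j\neq i$, we get
\begin{equation*}
0\geq x_i\Big(\sum_jy_js'_{ij}-\kappa\Big).
\end{equation*}
Multiply this by the positive number $y_i'/x_i$ and sum over $i$. The right side becomes $\kappa'\sum y_j-\kappa\sum y'_i=0$. So all the inequalities are equalities, and $s=s'$. Then $x_ix_j=x'_ix'_j$ for $i\neq j$. As $n\geq 3$ and the signs agree, $x=x'$, and the two points coincide.

Next take a tangent vector with $\dot m=0$ and $\dot\varphi=0$, and write $\dot x_i=e_ix_i$. Then $\dot s_{ij}=x_ix_jP'(x_ix_j)(e_i+e_j)$, so that
\begin{equation*}
0=\sum_im_ie_i\dot\varphi_i=\frac12\sum_{i<j}m_im_j(x_ix_j)^2P'(x_ix_j)(e_i+e_j)^2 .
\end{equation*}
Hence $e=0$, which gives $\dot y=0$ and $\dot\kappa=0$.

Finally take a sequence in $\Omega_\sigma$ whose image converges in $\mathbb{R}^{2n}_{>0}$. The $f(s_{ij})$ are bounded, so the products $x_ix_j$, for $i\neq j$, stay in a compact subset of $(-\infty,1)$. Since $\sum y_j=0$, we have
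\begin{equation}\label{square}
m_ix_i^2=-\sum_{j\neq i}m_jx_ix_j ,
\end{equation}
and $x$ is bounded. A subsequence of $(x,\kappa)$ converges. No coordinate of the limit of $x$ vanishes, because $x_i=0$ would imply $\varphi_i=0$. The limit solves (\ref{dz}), so it gives a point of $\Omega_\sigma$.
\end{proof}

From now on $n\geq 4$. The collinear configurations give manifolds of the same kind. Fix an order $\omega$ of the bodies on a line. On the configurations with this order, taken up to translation, $F(m,\cdot)$ is proper and has positive definite Hessian. So it has a unique critical point, as Moulton showed \cite{Mou}, and this point is analytic in $m$. All the $\varphi_i$ are positive, since a point of a line is at distance $1$ from only two points. The graph $L_\omega$ of $m\mapsto\varphi$ is thus a closed connected analytic submanifold of dimension $n$ of $\mathbb{R}^{2n}_{>0}$.

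We shall distinguish these manifolds by making one side very light.

\begin{lemma}\label{family}
Let $A$ be a part of $\sigma$ with at least two elements, and let $B$ be the other part. For small $\varepsilon>0$ there is a point $(m,\varphi)\in L_\sigma$ with $m_i=\varepsilon$ on $A$, $m_j=1$ on $B$, and $\varphi=O(\varepsilon)$.
\end{lemma}

\begin{proof}
Changing the sign of $(x,\kappa)$ does not affect $(m,\varphi)$, so the order of the parts is irrelevant. Put $k=|A|$, $l=|B|$ and $\beta=k\varepsilon/l$. Take $x_i=\alpha$ on $A$ and $x_j=-\beta\alpha$ on $B$. Then $\sum y_i=0$, and after elimination of $\kappa$ the system (\ref{dz}) reduces to
\begin{equation*}
(k-1)P(\alpha^2)-2kP(-\beta\alpha^2)+\frac{k(l-1)}{l}P(\beta^2\alpha^2)=0 .
\end{equation*}
For $\varepsilon=0$ this reads $(k-1)P(\alpha^2)=k+k/l$, which has a simple root $\alpha\in(0,1)$. The implicit function theorem continues it to small $\varepsilon$. The $f(s_{ij})$ inside $A$ remain bounded, and all the others are $O(\varepsilon^2)$.
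\end{proof}

\begin{proposition}\label{distinct}
If $\sigma$ and $\tau$ are different types, then $L_\sigma\neq L_\tau$. Moreover $L_\sigma\neq L_\omega$ for every order $\omega$.
\end{proposition}

\begin{proof}
Let $A$, $B$ and $(m,\varphi)$ be as in Lemma \ref{family}. Suppose that for each small $\varepsilon$ we are given a normalized central configuration $q'$ with the same $(m,\varphi)$. Since $m_jf(s'_{ij})\leq\varphi_i$, all the $s'_{ij}$ stay in a compact subset of $(0,\infty)$, and $s'_{ij}\to 1$ if $j\in B$. Up to isometries, a subsequence of the $q'$ converges to a configuration $q^0$ of distinct points, in which each body of $B$ is at distance $1$ from all the other bodies.

As $n\geq 4$, the configuration $q^0$ is not collinear. This proves that $L_\sigma\neq L_\omega$.

Suppose now that $L_\sigma=L_\tau$, so that we can take $q'$ of type $\tau$. We make two observations.

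\emph{The set $B$ is contained in one part of $\tau$.} The products $x'_ix'_j$, for $i\neq j$, are bounded, and they tend to $0$ if $j\in B$. So (\ref{square}) gives $m_i(x'_i)^2\to 0$ for every $i$. For $j\in B$ we divide the $j$-th equation (\ref{dz2}) by $y'_j=x'_j$:
\begin{equation*}
1+\frac{\kappa'}{y'_j}=\sum_{i\neq j}m_i(x'_i)^2\,\frac{P(x'_ix'_j)-1}{x'_ix'_j}\longrightarrow 0 .
\end{equation*}
For small $\varepsilon$, all these $y'_j$ have the sign of $-\kappa'$.

\emph{No body $i\in A$ forms a part of $\tau$ by itself.} Otherwise $q'_i$ lies in the convex hull of the other bodies, and the same holds for $q^0_i$. But for $j\in B$, the closed unit ball centered at $q_j^0$ contains all the points of $q^0$. The point $q^0_i$ is an extreme point of this ball and differs from the others, a contradiction.

If both parts of $\sigma$ have at least two elements, the first observation applies to each of them, and $\tau=\sigma$. The same holds with $\sigma$ and $\tau$ exchanged. In the remaining case both types have a part with one element. We take for $B$ that of $\sigma$, and the second observation gives $\tau=\sigma$.
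\end{proof}

\section{Proof of Theorem \ref{t1}}

Suppose that a central configuration has affine dependency $y$. We normalize it, and we multiply the masses by a common factor so that the dependency given by Lemma \ref{ldz} is $y$ itself. This gives a solution of (\ref{dz}).

Assume first that no $y_i$ vanishes. Then $\kappa\in K(y)$, and (ii) implies $2b_i<|y|^2$. If $y_iy_j>0$, then $b_j>0$ gives $y_i(y_j+\kappa)>0$. Hence
\begin{equation*}
2y_i(y_i-y_j)<2y_i(y_i+\kappa)<|y|^2 ,
\end{equation*}
which is (\ref{crit}). Conversely, suppose that (\ref{crit}) holds for an index $i$ with $|y_i|$ maximal. After relabelling and a change of sign, Lemma \ref{interval}(b) shows that $K(y)$ is not empty. By Propositions \ref{masses} and \ref{real}, each $\kappa\in K(y)$ gives exactly one solution, and every solution is obtained once in this way.

Assume now that some $y_j$ vanishes. Then (\ref{crit}) is equivalent to $2y_i^2<|y|^2$ for all $i$. The support of $y$ has at least three elements, because the points are distinct. If $y_j=0$, then $x_j=0$, and the $j$-th equation (\ref{dz2}) reads $\kappa=0$. So (\ref{dz}) reduces to the same system on the support of $y$, with $\kappa=0$, and the other masses are arbitrary. By (ii) and Lemma \ref{interval}(a), this system has a solution if and only if $2y_i^2<|y|^2$ for all $i$. Proposition \ref{real} completes the proof. \hfill$\Box$

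\medskip

To obtain Corollary \ref{c1}, note that a point interior to a triangle is alone on its side and has the largest $|y_i|$, so there is nothing to test. For the convex quadrilateral, $y=(p,1-p,-p',p'-1)$. The only condition is $2p(2p-1)<|y|^2$, that is, $p^2+p'(1-p')<1$.

\begin{remark}
For the potential $r^{-a}$ with $a>0$, the function $P$ becomes $(1-t)^{-2/(a+2)}$. The value of this exponent plays no role in the proof. So the criterion (\ref{crit}) and the interval $K(y)$ are the same for all these potentials.
\end{remark}

\section{Proof of Theorem \ref{t2}}

A normalized central configuration of dimension $n-1$ has no affine dependency, so the matrix $T$ in the proof of Lemma \ref{ldz} vanishes. It is the unit regular simplex, which is the only configuration with $F=0$. We may therefore restrict ourselves to the dimensions $1$ and $n-2$.

Let $E_0$ be the set of masses which admit a central configuration of dimension $n-2$ with some $y_j=0$. Such a configuration has $\kappa=0$. If the support of $y$ has $r$ elements, Proposition \ref{masses} shows that the $r$ masses of the support are determined by $y$, which has $r-1$ parameters. So the semialgebraic set $E_0$ has dimension at most $n-1$.

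Let $E$ be the set of masses which admit two non-isometric normalized central configurations, with dimensions in $\{1,n-2\}$ and with the same value of $F$. This set is semialgebraic, so it is enough to show that its interior is empty.

Suppose that it is not. By semialgebraic choice and cell decomposition \cite{BCR}, there is a nonempty open set $W$ of masses, disjoint from $E_0$, on which two such configurations $q(m)$ and $q'(m)$ can be chosen analytically. Shrinking $W$, we may assume that each of them has a constant type or a constant order. They are not both collinear, by the theorem of Iturriaga and Maderna recalled in the introduction. So we may assume that $q$ has dimension $n-2$ and type $\sigma$. Let $L'$ be the manifold $L_\tau$ or $L_\omega$ which corresponds to $q'$.

We differentiate the identity $F(m,q(m))=F(m,q'(m))$ with respect to each mass. Since both configurations are critical points, we obtain $\varphi(m)=\varphi'(m)$ on $W$. Thus $L_\sigma$ and $L'$ both contain the graph of $\varphi$ over $W$, which has dimension $n$. Two closed connected analytic submanifolds of the same dimension which share a nonempty open piece are equal, so $L_\sigma=L'$. By Proposition \ref{distinct}, $q'$ also has dimension $n-2$ and type $\sigma$. Then the injectivity in Proposition \ref{embed} shows that $q$ and $q'$ are isometric, a contradiction. \hfill$\Box$

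\medskip

For Corollary \ref{c2}, let $n=D+2$. A minimum $q$ of $F(m,\cdot)$ exists because $f$ is proper. It is enough to check the known fact (compare \cite{Mo90}) that it has dimension $D$. Otherwise we can move the body $i$ orthogonally to the affine span of $q$, and minimality gives $\sum_{j\neq i}m_jf'(s_{ij})\geq 0$ for every $i$. Criticality under dilations gives $\sum_{i<j}m_im_jf'(s_{ij})s_{ij}=0$. Hence
\begin{equation*}
\sum_{i<j}m_im_jf'(s_{ij})(s_{ij}-1)\leq 0 .
\end{equation*}
This forces $s_{ij}=1$ for all $i\neq j$, which is impossible for $D+2$ points of $\mathbb{R}^D$.

\end{document}
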